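\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{\bf An elementary proof of the boundary null controllability\\ of 2-$d$ degenerate parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hern\'andez-Santamar\'ia, Majumdar and de Teresa showed that a Kalman rank condition characterizes the null controllability of coupled degenerate parabolic equations on a square, when the control acts on part of a degenerate side. We give a short proof of this theorem, with the control cost $Ce^{C/T}$, that uses no Carleman estimate, no theorem on biorthogonal families and no iteration in time. A polynomial in the wave propagator separates the low modes in one direction, and a polynomial in the time shift separates them in the other. The high modes are absorbed in one step, by looking at the largest weighted Fourier coefficient. The same argument covers all exponents in $[0,2)$ and cubes of any dimension.
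\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{System under study}

Let $\Omega=(0,1)^2$, let $\alpha=(\alpha_1,\alpha_2)\in[0,2)^2$, and let $\omega\subset(0,1)$ be open and nonempty. Given $A\in\mathcal L(\C^n)$ and $B\in\mathcal L(\C^m;\C^n)$, we study the system
\begin{equation}\label{sys}
\begin{cases}
\pa_t u=\pa_x(x^{\alpha_1}\pa_x u)+\pa_y(y^{\alpha_2}\pa_y u)+Au&\text{in }(0,T)\times\Omega,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
for a $\C^n$-valued state $u$. The boundary conditions are
\begin{equation}\label{bc}
\left\{
\begin{array}{lll}
\text{on }\{x=0\}:& u=\mathbf 1_\omega Bq\ \text{ if }\alpha_1<1,\quad& -x^{\alpha_1}\pa_xu=\mathbf 1_\omega Bq\ \text{ if }\alpha_1\geq1,\\[2pt]
\text{on }\{y=0\}:& u=0\ \text{ if }\alpha_2<1,& y^{\alpha_2}\pa_yu=0\ \text{ if }\alpha_2\geq1,\\[2pt]
\text{on }\{x=1\}\cup\{y=1\}:& u=0.&
\end{array}
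\right.
\end{equation}
The control $q=q(t,y)$ thus acts on the part $\{0\}\times\omega$ of a degenerate side. The space $H^{-1}_\alpha(\Omega)$ of initial data and the notion of solution are described in Section~\ref{sec:wp}.

\begin{definition}
We call \eqref{sys}--\eqref{bc} \emph{null controllable at time $T$} if every $u_0\in H^{-1}_\alpha(\Omega)^n$ admits a control $q\in L^2((0,T)\times\omega)^m$ for which $u(T)=0$.
\end{definition}

The pairs $(A,B)$ with this property were determined by Hern\'andez-Santamar\'ia, Majumdar and de Teresa \cite{HMT}. Our purpose is to prove their theorem by elementary means.

\subsection{State of the art}

The relevant literature falls into three groups.
\begin{itemize}
\item Boundary control of degenerate equations on an interval: \cite{Gueye,CMV17,CMV20}.
\item Internal control of degenerate equations on a square: \cite{AAF} and, recently, \cite{YGZ}, both by Carleman estimates.
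\item Boundary control of nondegenerate systems by the moment method of \cite{FR}: \cite{ABGT} on an interval and \cite{BBGO,ABGMT} on cylinders.
\end{itemize}

The only proof we know of the theorem in \cite{HMT} is the original one. It follows the scheme of \cite{BBGO} and has four ingredients. The first is a reduction of the one-dimensional system to scalar moment problems through Jordan chains, taken from \cite{ABGT}. The second is the theorem of \cite{BBGO} on families biorthogonal to the functions $t^je^{-\Lambda_kt}$, whose six hypotheses are checked after a rearrangement of the spectrum. The third is the spectral inequality of Buffe, Phung and Slimani \cite{BPS} (see also \cite{BP}), which is itself proved by a Carleman estimate and another biorthogonal family. The fourth is the iteration of Lebeau and Robbiano \cite{LR}.

Two earlier works are close to ours in spirit. Tenenbaum and Tucsnak \cite{TT} replaced Carleman estimates by an inequality of Tur\'an for the heat equation on a rectangle, where the eigenfunctions are trigonometric. Ammar Khodja, Benabdallah, Gonz\'alez-Burgos, Morancey and de Teresa \cite{ABGMT}, building on Miller \cite{Mi10}, obtained bounds of the same form as our Theorem~\ref{th:coef} without partitioning the time interval. They assume a spectral inequality and start from one-dimensional biorthogonal families. Here neither is an input.

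\subsection{Statement of the main results}

Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $-\pa_x(x^{\alpha_1}\pa_x)$ on $(0,1)$, with the homogeneous version of the conditions \eqref{bc} at $x=0$ and $x=1$. We identify scalars with multiples of the identity matrix and set
\[
\mathbf L_k=\operatorname{diag}(A-\lambda_1,\dots,A-\lambda_k)\in\mathcal L(\C^{nk}),\qquad
\mathbf B_k=\begin{pmatrix}B\\ \vdots\\ B\end{pmatrix}\in\mathcal L(\C^m;\C^{nk}).
\]

\begin{theorem}[cf.\ \cite{HMT}]\label{th:main}
Let $\alpha_1,\alpha_2\in[0,2)$ and $T>0$. System \eqref{sys}--\eqref{bc} is null controllable at time $T$ if and only if
\begin{equation}\label{kalman}
\operatorname{rank}\big[\mathbf B_k,\ \mathbf L_k\mathbf B_k,\ \dots,\ \mathbf L_k^{nk-1}\mathbf B_k\big]=nk\qquad\text{for all }k\geq1.
\end{equation}
In that case the control can be chosen so that
\begin{equation}\label{cost}
\norm{q}_{L^2((0,T)\times\omega)}\leq Ce^{C/T}\norm{u_0}_{H^{-1}_\alpha(\Omega)},
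\end{equation}
where $C$ does not depend on $T$ or $u_0$.
\end{theorem}

For $n=m=1$, $A=0$ and $B=1$, the matrix in \eqref{kalman} is a Vandermonde matrix with distinct nodes. This gives the scalar theorem of \cite{HMT}.

\begin{corollary}
The scalar equation is null controllable at every time $T>0$.
\end{corollary}

\begin{remark}
Two comments on the statement may be useful.
\begin{itemize}
\item The exponents $\alpha_i=1$, which are discussed separately in \cite{HMT}, need no special treatment here.
\item When $\alpha_1\geq5/3$, a controlled trajectory cannot be continuous with values in $H^{-1}_\alpha(\Omega)^n$, contrary to the well-posedness statement in \cite[Section 2]{HMT}. The intermediate states must then be taken in a larger space. The spaces of initial data and of controls are not affected. See Section~\ref{sec:sol} and the Appendix.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof of Theorem \ref{th:main}}

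By duality, it suffices to bound each Fourier coefficient of an adjoint solution by its boundary observation. We do this in three steps.
\begin{itemize}
\item To isolate one of the first $N$ modes in $y$, we apply a Lagrange polynomial in the wave propagator with time step of order $1/N$. Waves have finite speed, so only values on $\omega$ are used. This costs a factor $C^N$.
\item To isolate one of the first $N$ modes in $x$, we apply a polynomial in the time shift with step of order $1/N^2$. The Cayley--Hamilton theorem removes the unwanted modes, whatever the Jordan structure of $A$. This also costs $C^N$.
\item For a sum with arbitrarily many modes, we estimate only the largest weighted coefficient. All the others are bounded by it, so the high modes can be absorbed at once.
\end{itemize}

These devices have classical ancestors. Annihilating exponentials by a polynomial in the shift goes back to Prony and underlies Tur\'an's inequalities \cite{Turan}. Finite propagation speed is used to localize functions of an operator in \cite{CGT}, and the wave propagator is used to control heat equations in \cite{Mi04}. Playing dissipation against a low-frequency cost is the idea of \cite{LR}, and the choice of a maximal term is borrowed from Wiman--Valiron theory \cite{Hayman}. Our contribution is their combination in the three steps above. Apart from textbook analysis, we quote only the explicit eigenfunctions and standard properties of Bessel functions, stated in \eqref{eig} and \eqref{bessel}.

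\subsection{Paper organization}

Section~\ref{sec:wp} writes the system in Fourier coefficients. Section~\ref{sec:1d} proves the two one-dimensional inequalities, and Section~\ref{sec:2d} completes the proof of Theorem~\ref{th:main}. Sections~\ref{sec:cube} and~\ref{sec:further} give extensions, and the Appendix discusses the regularity of trajectories.

Throughout, $c$ and $C$ denote positive constants that depend only on $\alpha$, $\omega$, $A$ and $B$, and may change from line to line. Any further dependence is shown by a subscript.

\section{Functional framework and well-posedness}\label{sec:wp}

\subsection{Spectral data}

For $a\in[0,2)$, let $P_a=-\pa_x(x^a\pa_x)$ be the usual self-adjoint operator in $L^2(0,1)$. Its boundary conditions are $v(1)=0$, together with $v(0)=0$ if $a<1$ and $(x^av')(0)=0$ if $a\geq1$. Put $\kappa=1-a/2$ and $\nu=|1-a|/(2-a)$, and let $\zeta_1<\zeta_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$. The eigenvalues of $P_a$ and an orthonormal basis of eigenfunctions are
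\begin{equation}\label{eig}
\kappa^2\zeta_k^2\qquad\text{and}\qquad
\frac{\sqrt{2\kappa}}{|J_\nu'(\zeta_k)|}\,x^{(1-a)/2}J_\nu(\zeta_kx^\kappa),\qquad k\geq1;
\end{equation}
see \cite{Gueye,CMV17,CMV20}. By \cite[Chapter 9]{AS}, we have $J_\nu(r)=r^\nu E(r^2)$ with $E$ entire and $E(0)>0$, and, as $r,k\to\infty$,
\begin{equation}\label{bessel}
J_\nu(r)=\sqrt{\tfrac{2}{\pi r}}\Big(\cos\big(r-\tfrac{\nu\pi}{2}-\tfrac\pi4\big)+O(r^{-1})\Big),\qquad
\zeta_{k+1}-\zeta_k\to\pi,\qquad |J_\nu'(\zeta_k)|\sim\sqrt{\tfrac{2}{\pi\zeta_k}}.
\end{equation}

Write $(\lambda_k,\phi_k)$ for the eigenpairs of $P_{\alpha_1}$ and $(\mu_j,\psi_j)$ for those of $P_{\alpha_2}$. We need three consequences of these formulas.

First, the gaps of the sequence $0,\zeta_1,\zeta_2,\dots$ lie between two positive constants. Hence
\begin{equation}\label{gap}
ck^2\leq\lambda_k\leq Ck^2,\qquad|\lambda_k-\lambda_l|\geq c|k^2-l^2|,\qquad\text{and likewise for }(\mu_j).
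\end{equation}

Second, let $I\Subset(0,1)$ be a nonempty open interval. Uniformly on $I$, we have $\psi_j(y)=\sqrt{2\kappa}\,y^{-\alpha_2/4}\cos(\zeta_jy^\kappa-\frac{\nu\pi}2-\frac\pi4)+o(1)$. The Riemann--Lebesgue lemma gives $\int_I\psi_j^2\to\kappa\int_Iy^{-\alpha_2/2}\rd y>0$. No $\psi_j$ vanishes identically on $I$, so
\begin{equation}\label{mass}
\inf_{j\geq1}\norm{\psi_j}_{L^2(I)}>0.
\end{equation}

Third, define $b_k=(x^{\alpha_1}\phi_k')(0)$ if $\alpha_1<1$ and $b_k=\phi_k(0)$ if $\alpha_1\geq1$. From now on, $\kappa$, $\nu$ and $\zeta_k$ refer to $a=\alpha_1$. By \eqref{eig}, $b_k$ is a fixed positive multiple of $\zeta_k^\nu/|J_\nu'(\zeta_k)|$. Thus
\begin{equation}\label{trace}
ck^{\nu+1/2}\leq b_k\leq Ck^{\nu+1/2}.
\end{equation}

\subsection{Spaces and solutions}\label{sec:sol}

Set $\Lambda_{kj}=\lambda_k+\mu_j$, and fix $c_1,c_2>0$ such that
\begin{equation}\label{Lambda}
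c_1(k+j)^2\leq\Lambda_{kj}\leq c_2(k+j)^2 .
\end{equation}
For $s\in\mathbb R$, let $X^s$ be the Hilbert space of series $v=\sum v_{kj}\phi_k(x)\psi_j(y)$ with $\sum\Lambda_{kj}^s|v_{kj}|^2<\infty$.

As in \cite{HMT}, $H^1_{\alpha,0}(\Omega)$ is the closure of the smooth functions vanishing near the Dirichlet sides, for the norm given by $\int_\Omega(|v|^2+x^{\alpha_1}|\pa_xv|^2+y^{\alpha_2}|\pa_yv|^2)$. Its dual with pivot $L^2(\Omega)$ is $H^{-1}_\alpha(\Omega)$. The products $\phi_k\psi_j$ belong to $H^1_{\alpha,0}(\Omega)$. By Fubini's theorem, the inner product of $v$ and $\phi_k\psi_j$ in that space is $(1+\Lambda_{kj})v_{kj}$, so these products form an orthogonal basis of it. Hence, with equivalent norms,
\[
H^1_{\alpha,0}(\Omega)=X^1,\qquad H^{-1}_\alpha(\Omega)=X^{-1}.
\]

Testing \eqref{sys}--\eqref{bc} against $\phi_k\psi_j$ leads to
\begin{equation}\label{ode}
u_{kj}'=(A-\Lambda_{kj})u_{kj}+b_kBq_j,\qquad\text{where }q_j(t)=\int_\omega q(t,y)\psi_j(y)\rd y .
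\end{equation}

\begin{definition}
Let $u_0\in H^{-1}_\alpha(\Omega)^n$ have coefficients $u^0_{kj}\in\C^n$, and let $q\in L^2((0,T)\times\omega)^m$. The solution of \eqref{sys}--\eqref{bc} is the series $u(t)=\sum u_{kj}(t)\phi_k\psi_j$ with
\begin{equation}\label{duhamel}
u_{kj}(t)=e^{t(A-\Lambda_{kj})}u^0_{kj}+b_k\int_0^te^{(t-s)(A-\Lambda_{kj})}Bq_j(s)\rd s .
\end{equation}
\end{definition}

Formula \eqref{duhamel} is the transposition identity of \cite[Section 2]{HMT} for the final data $\xi\phi_k\psi_j$, $\xi\in\C^n$, up to an immaterial sign of $q$ when $\alpha_1>1$. Every solution in the sense of that paper therefore coincides with this one.

The last term of \eqref{duhamel} is bounded by $C_Tb_k\lambda_k^{-1/2}\norm{q_j}_{L^2(0,T)}$. We have $\sum_j\norm{q_j}^2_{L^2}=\norm{q}_{L^2}^2$, and $\sum_kb_k^2\lambda_k^{-1-s}<\infty$ for $s>\nu$. Hence the series converges in $C([0,T];(X^{-s})^n)$ whenever $s\geq1$ and $s>\nu$. For $\alpha_1<3/2$ one can take $s=1$.

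\section{Two one-dimensional inequalities}\label{sec:1d}

Both inequalities rest on the following bound. If $1\leq k\leq N$ and $\mathcal J\subset\{1,\dots,N\}\setminus\{k\}$, then
\begin{equation}\label{prod}
\prod_{l\in\mathcal J}\frac{|k^2-l^2|}{N^2}\ \geq\prod_{l\leq N,\ l\neq k}\frac{|k-l|^2}{N^2}
=\left(\frac{(k-1)!}{N^{k-1}}\cdot\frac{(N-k)!}{N^{N-k}}\right)^2\geq e^{-4N}.
\end{equation}
Here we used $|k-l|^2\leq|k^2-l^2|\leq N^2$ and $N^p/p!\leq e^N$.

\subsection{Separating the modes in the $y$-direction}

The next statement is the spectral inequality of \cite{BPS} for a fixed exponent. We prove it directly.

\begin{proposition}\label{pr:space}
For all $N\geq1$ and $a_1,\dots,a_N\in\C^m$,
\[
\max_{j\leq N}|a_j|\leq C^N\Big\|\sum_{j\leq N}a_j\psi_j\Big\|_{L^2(\omega)}.
\]
\end{proposition}

\begin{proof}
Fix $y_0\in\omega$ and write $I_\rho=(y_0-\rho,y_0+\rho)$. Choose $\delta>0$ such that $I_{2\delta}\Subset\omega$ and $\delta\sqrt{\mu_j}\leq j$ for all $j$. Let $P=P_{\alpha_2}$ act on each component, and set
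\[
h=\delta/N,\qquad W=\cos(h\sqrt P).
\]

\textbf{Step 1. Finite speed of propagation.} We recall why
\begin{equation}\label{speed}
\norm{Wv}_{L^2(I_\rho)}\leq\norm{v}_{L^2(I_{\rho+h})}\qquad\text{for }v\in L^2(0,1)^m,\quad 0<\rho\leq2\delta-h .
\end{equation}
Since $\norm W\leq1$, it suffices to show that $Wv=0$ on $I_\rho$ whenever $v=0$ on $I_{\rho+h}$. By density, we may also assume $v\in C_c^\infty(0,1)^m$. Then $v$ lies in the domain of every power of $P$, so $w(s)=\cos(s\sqrt P)v$ is a smooth solution of $w_{ss}=(y^{\alpha_2}w_y)_y$ on $\mathbb R\times(0,1)$. Its energy density $\mathcal E=|w_s|^2+y^{\alpha_2}|w_y|^2$ satisfies $\pa_s\mathcal E=\pa_y\mathcal F$ with $\mathcal F=2y^{\alpha_2}\operatorname{Re}(w_s,w_y)$. As $|\mathcal F|\leq\mathcal E$, the integral of $\mathcal E$ over $I_{\rho+h-s}$ is nonincreasing for $s\in[0,h]$. It vanishes at $s=0$. Hence $w_s=0$ on $[0,h]\times I_\rho$, and $Wv=v=0$ on $I_\rho$.

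\smallskip
\textbf{Step 2. Interpolation.} Let $f=\sum_{l\leq N}a_l\psi_l$ and $\gamma_l=\cos(h\sqrt{\mu_l})$. Since $W\psi_l=\gamma_l\psi_l$,
\[
\prod_{l\leq N,\ l\neq j}(W-\gamma_l)f=a_j\psi_j\prod_{l\leq N,\ l\neq j}(\gamma_j-\gamma_l).
\]
Applying \eqref{speed} $N-1$ times, we get
\[
|a_j|\,\norm{\psi_j}_{L^2(I_\delta)}\prod_{l\leq N,\ l\neq j}|\gamma_j-\gamma_l|\leq2^{N-1}\norm f_{L^2(I_{2\delta})}.
\]
For $s,t\in[0,1]$ we have $|\cos s-\cos t|=2|\sin\frac{s+t}2\sin\frac{s-t}2|\geq\frac2{\pi^2}|s^2-t^2|$. All the numbers $h\sqrt{\mu_l}$, $l\leq N$, lie in $[0,1]$, so \eqref{gap} gives $|\gamma_j-\gamma_l|\geq c|j^2-l^2|/N^2$. We conclude by \eqref{prod} and \eqref{mass}.
\end{proof}

\subsection{Separating the modes in the $x$-direction}

\begin{proposition}\label{pr:time}
Assume \eqref{kalman}. For all $N\geq1$ and $z_1,\dots,z_N\in\C^n$,
\[
\max_{k\leq N}|z_k|\leq C^N\norm{f}_{L^2(0,1/N)},\qquad\text{where }f(t)=\sum_{k\leq N}B^*e^{t(A^*-\lambda_k)}z_k .
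\]
\end{proposition}

\begin{proof}
It is enough to treat large $N$, since a short sum can be padded with zeros.

\smallskip
\textbf{Step 1. Removing one mode.} Put $h=1/(2nN^2)$ and $(Sf)(t)=f(t+h)$. Let $\theta_1,\dots,\theta_n$ be the eigenvalues of $A^*$, repeated according to algebraic multiplicity. Then $p(X)=\prod_i(X-e^{h\theta_i})$ is the characteristic polynomial of $e^{hA^*}$. For $l\leq N$, applying $p(e^{h\lambda_l}S)$ to $f$ replaces each $z_k$ by $M_{lk}z_k$, where
\[
M_{lk}=\prod_{i=1}^n\big(e^{h(\lambda_l-\lambda_k)}e^{hA^*}-e^{h\theta_i}\big).
\]
By the Cayley--Hamilton theorem, $M_{ll}=0$.

Now let $l\neq k$. Since $h\lambda_N\leq C$, each factor of $M_{lk}$ differs from the scalar $e^{h(\lambda_l-\lambda_k)}-1$ by a matrix of norm at most $Ch$. By \eqref{gap}, this scalar has modulus at least $ch|k^2-l^2|$, and $|k^2-l^2|\geq\max(k,l)$. Hence there is an integer $K$, independent of $N$, such that
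\begin{equation}\label{lower}
|M_{lk}\xi|\geq\Big(c\,\frac{|k^2-l^2|}{N^2}\Big)^n|\xi|\qquad\text{for all }\xi\in\C^n,\text{ if }l\neq k\text{ and }\max(k,l)>K .
\end{equation}

\textbf{Step 2. Removing all but at most $K$ modes.} Let $N\geq K$ and fix $k\leq N$. Put $G=\{1,\dots,K\}$ if $k\leq K$, and $G=\{k\}$ otherwise. By Step~1,
\[
F:=\prod_{l\leq N,\ l\notin G}p(e^{h\lambda_l}S)f\qquad\text{has the form}\qquad F(t)=\sum_{i\in G}B^*e^{t(A^*-\lambda_i)}w_i .
\]
Moreover $|z_k|\leq C^N|w_k|$, by \eqref{lower} and \eqref{prod}. The operator applied to $f$ is a polynomial in $S$ of degree at most $nN$, and the moduli of its coefficients sum to at most $C^N$. With $\eps=nNh=1/(2N)$, this gives
\[
\norm F_{L^2(0,\eps)}\leq C^N\norm f_{L^2(0,1/N)} .
\]
It remains to prove that $|w_k|\leq C^N\norm F_{L^2(0,\eps)}$.

\smallskip
\textbf{Step 3. The rank condition.} We use a standard finite-dimensional estimate (cf.\ \cite{Seidman}). For $w\in\C^{nK}$ and $s\in[0,1]$, Taylor's formula reads
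\[
\mathbf B_K^*e^{\eps s\mathbf L_K^*}w=\sum_{i=0}^{nK-1}\frac{\eps^is^i}{i!}\,\mathbf B_K^*(\mathbf L_K^*)^iw+O(\eps^{nK}|w|).
\]
By \eqref{kalman}, $\max_{i<nK}|\mathbf B_K^*(\mathbf L_K^*)^iw|\geq c|w|$. All norms on polynomials of degree less than $nK$ are equivalent, so the sum has norm at least $c\eps^{nK-1}|w|$ in $L^2(0,1)$. For large $N$ it dominates the remainder, and therefore
\[
|w|\leq CN^{nK}\norm{\mathbf B_K^*e^{t\mathbf L_K^*}w}_{L^2(0,\eps)} .
\]
If $k\leq K$, take $w=(w_1,\dots,w_K)$; the function on the right is then $F$. If $k>K$, take $w=(w_k,0,\dots,0)$; the function is then $e^{(\lambda_k-\lambda_1)t}F(t)$, and $e^{\lambda_k\eps}\leq C^N$. In both cases $|w_k|\leq C^N\norm F_{L^2(0,\eps)}$.
\end{proof}

\section{Boundary controllability in 2-$d$}\label{sec:2d}

For a finitely supported family $z=(z_{kj})_{k,j\geq1}$ in $\C^n$, define
\[
g_z(t,y)=\sum_{k,j}B^*e^{t(A^*-\Lambda_{kj})}z_{kj}\,\psi_j(y).
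\]
After reversal of time, this is the boundary observation of the adjoint solution with coefficients $z_{kj}/b_k$.

\subsection{Partial observability}

\begin{proposition}\label{pr:low}
Assume \eqref{kalman}. There is $C_0>0$ such that, for every $N\geq1$ and every $z$ supported in $\{k+j\leq N\}$,
\[
\max_{k,j}|z_{kj}|\leq e^{C_0N}\norm{g_z}_{L^2((0,1/N)\times\omega)} .
\]
\end{proposition}

\begin{proof}
Write $g_z=\sum_{j\leq N}e^{-\mu_jt}f_j(t)\psi_j(y)$, where $f_j(t)=\sum_{k\leq N}B^*e^{t(A^*-\lambda_k)}z_{kj}$. For $0<t<1/N$ we have $e^{\mu_jt}\leq C^N$, so Proposition~\ref{pr:space} gives $|f_j(t)|\leq C^N\norm{g_z(t,\cdot)}_{L^2(\omega)}$. Take the norm in $L^2(0,1/N)$ and apply Proposition~\ref{pr:time} to $f_j$.
\end{proof}

\subsection{The largest weighted coefficient}

\begin{theorem}\label{th:coef}
Assume \eqref{kalman}. There are $R,C>0$ such that, for every $T>0$ and every finitely supported $z$,
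\[
|z_{kj}|\leq Ce^{C/T}e^{R(k+j)}\norm{g_z}_{L^2((0,T)\times\omega)}\qquad\text{for all }k,j\geq1 .
\]
\end{theorem}

\begin{proof}
We may assume $T\leq1$, because the norm on the right increases with $T$. We denote this norm by $\norm{g_z}$.

\smallskip
\textbf{Step 1. Choice of parameters.} Fix an integer $\beta\geq4c_2/c_1$. Then fix $R\geq2C_0\beta$ so large that
\begin{equation}\label{R}
e^{2\norm A}\norm B\sum_{k,j\geq1}e^{-(R-C_0)(k+j)}\leq\frac12 .
\end{equation}
These two numbers do not depend on $T$ or $z$. Let the maximum
\[
M=\max_{k,j}e^{-R(k+j)}|z_{kj}|
\]
be attained at $(k_0,j_0)$, and set
\[
r=k_0+j_0,\qquad N_0=\Big\lceil\frac{1+2R/c_1}{T}\Big\rceil,\qquad N=\beta r+N_0,\qquad\tau=\frac{2R}{c_1N}.
\]
Since $N\geq N_0$, the set $Q=(\tau,\tau+1/N)\times\omega$ is contained in $(0,T)\times\omega$. By \eqref{Lambda} and $N\geq\beta r$,
\begin{equation}\label{times}
\tau\Lambda_{k_0j_0}\leq\frac{Rr}2,\qquad\text{while}\qquad\tau\Lambda_{kj}\geq2R(k+j)\quad\text{if }k+j>N .
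\end{equation}

\textbf{Step 2. Absorption.} Split $g_z=g^{\rm low}+g^{\rm high}$ according to whether $k+j\leq N$ or $k+j>N$. The function $g^{\rm low}(\tau+\cdot,\cdot)$ has coefficients $e^{\tau(A^*-\Lambda_{kj})}z_{kj}$, and $(k_0,j_0)$ is one of its indices. As $|z_{k_0j_0}|=Me^{Rr}$, Proposition~\ref{pr:low} and \eqref{times} give
\[
Me^{Rr/2}\leq e^{\norm A}e^{C_0N}\norm{g^{\rm low}}_{L^2(Q)} .
\]
For the other part, $|z_{kj}|\leq Me^{R(k+j)}$ and \eqref{times} give
\[
\norm{g^{\rm high}}_{L^2(Q)}\leq e^{\norm A}\norm B\,M\sum_{k+j>N}e^{-R(k+j)} .
\]
In this sum $e^{C_0N}\leq e^{C_0(k+j)}$. The triangle inequality and \eqref{R} therefore yield
\[
Me^{Rr/2}\leq e^{\norm A}e^{C_0N}\norm{g_z}+\frac M2 .
\]
Finally, $C_0N\leq Rr/2+C_0N_0$. Dividing by $e^{Rr/2}$, we obtain $M\leq2e^{\norm A+C_0N_0}\norm{g_z}$. This is the claim, since $N_0\leq C/T$.
\end{proof}

\begin{corollary}\label{co:moment}
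Assume \eqref{kalman} and let $T>0$. Suppose that $\eta_{kj}\in\C^n$ and $\Sigma:=\sum_{k,j}e^{R(k+j)}|\eta_{kj}|<\infty$. Then there is $q\in L^2((0,T)\times\omega)^m$, of norm at most $Ce^{C/T}\Sigma$, such that
\begin{equation}\label{moment}
\int_0^Te^{(T-s)(A-\Lambda_{kj})}Bq_j(s)\rd s=\eta_{kj}\qquad\text{for all }k,j\geq1 .
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:coef}, the linear form $g_z\mapsto\sum(z_{kj},\eta_{kj})_{\C^n}$ is well defined on a subspace of $L^2((0,T)\times\omega)^m$, and its norm is at most $Ce^{C/T}\Sigma$. By the Riesz theorem, it is the inner product with a function $v$ obeying the same bound. Set $q(s)=v(T-s)$. Families $z$ with a single nonzero entry give \eqref{moment}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Sufficiency.} We may assume $T\leq1$, since a null control can be extended by zero. By \eqref{duhamel}, $u(T)=0$ is equivalent to \eqref{moment} with
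\begin{equation}\label{eta}
\eta_{kj}=-b_k^{-1}e^{T(A-\Lambda_{kj})}u^0_{kj}.
\end{equation}
Write $s=k+j$. We have $b_k\geq c$ and $|u^0_{kj}|\leq Cs\norm{u_0}_{H^{-1}_\alpha}$, so
\[
e^{Rs}|\eta_{kj}|\leq Cs\,e^{Rs-c_1Ts^2}\norm{u_0}_{H^{-1}_\alpha}\leq Ce^{(R+2)^2/(4c_1T)}\,e^{-s}\norm{u_0}_{H^{-1}_\alpha}.
\]
Summing over $k$ and $j$ gives $\Sigma\leq Ce^{C/T}\norm{u_0}_{H^{-1}_\alpha}$. Corollary~\ref{co:moment} now provides a null control satisfying \eqref{cost}.

\smallskip
\emph{Necessity.} Fix $k\geq1$. By \eqref{ode}, the vector $U(t)=e^{\mu_1t}(u_{l1}(t)/b_l)_{l\leq k}\in\C^{nk}$ solves $U'=\mathbf L_kU+e^{\mu_1t}\mathbf B_kq_1$. If $u(T)=0$, then
\[
U(0)=-\int_0^Te^{\mu_1s}e^{-s\mathbf L_k}\mathbf B_kq_1(s)\rd s .
\]
By the Cayley--Hamilton theorem, this vector lies in the range of the matrix in \eqref{kalman}. Since $U(0)$ can be prescribed freely, that matrix has rank $nk$.
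\end{proof}

\section{Degenerate systems in higher-dimensional cubes}\label{sec:cube}

Let $d\geq2$, $\Omega=(0,1)^d$ and $\alpha\in[0,2)^d$, and let $\omega\subset(0,1)^{d-1}$ be open and nonempty. Consider
\[
\pa_tu=\sum_{i=1}^d\pa_{x_i}(x_i^{\alpha_i}\pa_{x_i}u)+Au .
\]
The boundary conditions are those of \eqref{bc}, with $x_1$ in the role of $x$ and each other variable in the role of $y$.

\begin{theorem}
Theorem~\ref{th:main} holds for this system, with $C$ depending also on $d$.
\end{theorem}

\begin{proof}
Let $j=(j_2,\dots,j_d)$ be a multi-index. Let $\psi_j$ be the product of the corresponding one-dimensional eigenfunctions, and $\mu_j$ the sum of their eigenvalues. Choose a box in $\omega$ and apply Proposition~\ref{pr:space} in each variable in turn. This proves the same inequality for sums over $j_2,\dots,j_d\leq N$. Sections~\ref{sec:sol} and~\ref{sec:2d} then apply as written, with $k+j$ replaced by $k+j_2+\dots+j_d$ and the index $j=1$ by $(1,\dots,1)$.
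\end{proof}

\section{Further results and remarks}\label{sec:further}

Corollary~\ref{co:moment} does not involve the numbers $b_k$. It therefore also applies when the control is moved in the $x$-direction.

\subsection{Control on the nondegenerate side}

For a Dirichlet control on $\{1\}\times\omega$, equation \eqref{ode} holds with $b_k=-\phi_k'(1)$. By \eqref{eig}, $|b_k|=\sqrt{2\kappa}\,\kappa\zeta_k\geq c$. Theorem~\ref{th:main} and its proof are thus unchanged.

\subsection{Control on an interior segment}

Let $x_0\in(0,1)$. Take homogeneous boundary conditions and add the source $\delta_{x_0}(x)\mathbf 1_\omega(y)Bq$ to \eqref{sys}. Then \eqref{ode} holds with $b_k=\phi_k(x_0)$, a bounded sequence. The next statement answers the two questions of \cite[Section 6.2]{HMT}. For the scalar heat equation it is due to \cite{ABGMT}.

\begin{theorem}
Assume \eqref{kalman} and $\phi_k(x_0)\neq0$ for all $k$, and put
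\[
T_0=\limsup_{k\to\infty}\frac{-\log|\phi_k(x_0)|}{\lambda_k}\in[0,\infty].
\]
The system is null controllable at every time $T>T_0$, and at no time $T<T_0$.
\end{theorem}

\begin{proof}
If $T_0<T'<T$, then $|b_k|^{-1}=O(e^{T'\lambda_k})$. The data \eqref{eta} are then $O\big((k+j)e^{-(T-T')\Lambda_{kj}}\big)$, and Corollary~\ref{co:moment} applies. Conversely, suppose that $u_0=\xi\sum_kk^{-1}\phi_k\psi_1$, with $\xi\neq0$, is driven to zero at time $T$. Then \eqref{duhamel} gives $k^{-1}e^{-T\lambda_k}=O(|b_k|)$, whence $T_0\leq T$.
\end{proof}

\subsection{Limits of the argument}

We have not tracked the constants as $\alpha_2\to2$, whereas \cite{BPS} gives an explicit dependence. Also, Proposition~\ref{pr:space} relies on the gap \eqref{gap}. Its proof does not extend to a general cross-section of dimension two or more.

\appendix
\section{Appendix: regularity of the controlled trajectories}

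The following result is not used above. It shows for which exponents the controlled trajectory can be kept in $H^{-1}_\alpha(\Omega)^n$. By \eqref{gap} and \eqref{trace},
\begin{equation}\label{threshold}
\sum_kb_k^2\lambda_k^{-3}<\infty\iff\nu<2\iff\alpha_1<5/3 .
\end{equation}

\begin{proposition}
Let $T>0$ and $u_0\in H^{-1}_\alpha(\Omega)^n$.
\begin{enumerate}
\item If $\alpha_1<5/3$ and \eqref{kalman} holds, some null control gives $u\in C([0,T];H^{-1}_\alpha(\Omega)^n)$.
\item If $\alpha_1\geq5/3$, then $u\in C([0,T];H^{-1}_\alpha(\Omega)^n)$ only when $Bq=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Choose $\eps\in(0,T)$ such that $\norm{e^{sA}-1}\leq1/2$ for $s\in[0,\eps]$. The matrices $H_{kj}=\int_0^\eps e^{s(A-\Lambda_{kj})}\rd s$ are then invertible, with
\[
\norm{H_{kj}^{-1}}\leq2\Big(\int_0^\eps e^{-s\Lambda_{kj}}\rd s\Big)^{-1}\leq C_\eps\Lambda_{kj}.
\]
Let $\eta_{kj}$ be given by \eqref{eta}. Apply Corollary~\ref{co:moment} at time $T-\eps$ to the data $H_{kj}^{-1}\eta_{kj}$, and extend the resulting function $\tilde q$ by zero. By Fubini's theorem, $q(t)=\int_0^\eps\tilde q(t-s)\rd s$ satisfies \eqref{moment}, so it is a null control. Since $\sup_t|q_j(t)|\leq\sqrt\eps\,\norm{\tilde q_j}_{L^2}$, the last term of \eqref{duhamel} is bounded by $C_Tb_k\lambda_k^{-1}\norm{\tilde q_j}_{L^2}$. By \eqref{threshold}, the series for $u$ converges in $(X^{-1})^n$, uniformly in $t$.

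\smallskip
2. Fix $j\geq1$ and $\chi\in C_c^\infty(0,T)$. Equation \eqref{ode} gives
\[
b_k\int_0^T\chi Bq_j\rd t=\int_0^T\big(\chi\,(\Lambda_{kj}-A)-\chi'\big)u_{kj}\rd t,
\]
and hence
\[
b_k^2\lambda_k^{-3}\Big|\int_0^T\chi Bq_j\rd t\Big|^2\leq C_{\chi,j}\int_0^T\Lambda_{kj}^{-1}|u_{kj}|^2\rd t .
\]
If $u\in C([0,T];H^{-1}_\alpha(\Omega)^n)$, the right-hand side is summable in $k$. By \eqref{threshold}, the integral on the left must vanish. As $\chi$ and $j$ are arbitrary, $Bq=0$.
\end{proof}

\end{document}
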